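\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{itemsep=0.35em,topsep=0.35em}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{{\scriptscriptstyle\mathsf{T}}}

\begin{document}

\title[Quadratic and nonsingular partitions]{Pierce--Birkhoff conjecture is false for quadratic partitions and true for nonsingular ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

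\begin{abstract}
We construct a continuous piecewise quadratic function on $\R^9$ whose pieces are defined by quadratic inequalities and which is not a finite lattice combination of polynomials. Only one of the quadrics involved is singular. Both features are optimal: we prove the Pierce--Birkhoff conjecture, in all dimensions and degrees, for partitions defined by the signs of polynomials with no singular real zero. We also show that for functions with two pieces the conjecture holds up to degree three and fails in degree four.
\end{abstract}

\maketitle

A \emph{semialgebraic spline} is a continuous function $f:\R^n\to\R$ of the form
\begin{equation}\label{eq:def}
f=g_1 1_{\Pi_1}+\dots+g_r 1_{\Pi_r},
\end{equation}
where $g_1,\dots,g_r$ are real polynomials and $\Pi_1,\dots,\Pi_r$ are semialgebraic sets that partition $\R^n$. The following statement goes back to \cite{BP,HI}.

\begin{conjecture}[Pierce--Birkhoff]
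Every semialgebraic spline is a lattice combination of polynomials, that is,
\begin{equation}\label{eq:PB}
f=\max_{i}\min_{j} f_{ij}
\end{equation}
for a finite family of real polynomials $f_{ij}$.
\end{conjecture}

Mah\'e proved this for $n\le2$ \cite{Mahe}, and Lai and Lim proved it for hyperplane partitions in any dimension \cite{LL}. Lai, Lim, and Ren recently disproved it with a homogeneous piecewise quadratic function on $\R^{30}$ whose partition involves a quintic, and they report further counterexamples in dimensions as low as five \cite{LLR}. As they recount, their work began as an attempt to pass from hyperplanes to partitions defined by quadratic inequalities. Their theorem does not decide that case. Its proof shows that no finite family of quadratic polynomials determines the sign of $f$, and this never happens when both the pieces and the partition are quadratic.

We decide the quadratic case and show that singularities are responsible for the failure. Say that $f$ is a spline \emph{on the partition by} $p_1,\dots,p_k$ if each $\Pi_i$ in \eqref{eq:def} is a union of sets obtained by prescribing the signs of the polynomials $p_1,\dots,p_k$. Call a polynomial \emph{nonsingular} if its gradient does not vanish at any of its real zeros, and a \emph{quadric} if its degree is at most two. Our results are as follows.
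\begin{enumerate}[label=(\roman*)]
\item The conjecture fails for a piecewise quadratic function on a partition of $\R^9$ by quadrics, all but one of them nonsingular. It also fails for a homogeneous piecewise quadratic function on a partition of $\R^{10}$ by quadrics (Theorem~\ref{thm:quadric}).
\item The singular quadric may be replaced by any hypersurface that has a singular point with a curved tangent cone (Theorem~\ref{thm:cone}).
\item The conjecture holds on every partition by nonsingular polynomials, whatever the dimension and the degrees, and with no transversality assumption (Theorem~\ref{thm:smooth}). This contains the theorem of \cite{LL}.
\item For splines with two pieces, the conjecture holds in all dimensions exactly when the degree is restricted to be at most three (Theorem~\ref{thm:two}).
\end{enumerate}
Both of our constructions use a device from \cite{LLR}: keep a function $h$ on some components of $\{h>0\}$ and replace it by zero elsewhere. The positive results rest on Madden's separating ideals \cite{Madden}. We do not claim that our dimensions are minimal, and we do not settle the conjecture for $n=3$.

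\section{The 9-dimensional function}\label{sec:function}

Let $x_0,x_1,x_2,x_3,y,u,v,z_1,z_2$ be coordinates on $\R^9$. The construction is built on the relation
\begin{equation}\label{eq:syzygy}
x_0(x_1x_3-x_2^2)+x_1(x_1x_2-x_0x_3)+x_2(x_0x_2-x_1^2)=0
\end{equation}
among the equations of the twisted cubic. Define six quadratic forms
\begin{align*}
q_1&=x_1x_3-x_2^2+2x_0v, & q_4&=2y^2-x_0x_3,\\
q_2&=x_1x_2-x_0x_3-64yu, & q_5&=2u^2-x_3v,\\
q_3&=x_0x_2-x_1^2+2x_3^2, & q_6&=2x_1^2-x_0x_2,
\end{align*}
and three cubic monomials
\[
T_0=x_0^2v,\qquad T_1=x_1yu,\qquad T_2=x_2x_3^2.
\]

\begin{lemma}\label{lem:gap}
If $x_0,\dots,x_3,y,u,v$ and $q_1,\dots,q_6$ are positive, then $T_0>100T_2$ or $T_2>100T_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:syzygy},
\[
2T_0-64T_1+2T_2=x_0q_1+x_1q_2+x_2q_3>0.
\]
Positivity of $q_4,q_5,q_6$ gives
\[
T_0T_2=(x_0x_3)(x_3v)(x_0x_2)<8T_1^2.
\]
Hence $(T_0+T_2)^2>1024T_1^2>128T_0T_2$. On the interval $1/100\le\tau\le100$ we have $(1+\tau)^2<128\tau$, so $T_0/T_2$ lies outside it.
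\end{proof}

Let $w_1,\dots,w_{16}$ be the polynomials
\[
x_0,\ x_1,\ x_2,\ x_3,\ y,\ u,\ v,\quad q_1,\dots,q_6,\quad x_0v,\quad z_2-x_3^2,\quad 2x_3^2-z_2.
\]
None of them involves $z_1$. Put
\[
h_0=z_1-x_0v,\qquad h_j=w_j-jh_0\quad(1\le j\le16),\qquad h=\min_{0\le j\le16}h_j,
\]
and let $S=x_0z_1-x_2z_2$. Our function is
\begin{equation}\label{eq:f}
f=\begin{cases}
h&\text{if } h>0\text{ and }S>0,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:spline}
The function $f$ is a piecewise quadratic spline on a partition by quadrics, all of which except $S$ are nonsingular.
\end{proposition}
\begin{proof}
Where $h>0$ we have $w_j>h_0>0$ for every $j$. In particular
\begin{equation}\label{eq:z}
x_0v<z_1<2x_0v,\qquad x_3^2<z_2<2x_3^2,
\end{equation}
so $T_0<x_0z_1<2T_0$ and $T_2<x_2z_2<2T_2$. By Lemma~\ref{lem:gap}, $S$ is nonzero on $\{h>0\}$ and has the sign of $T_0-T_2$ there. Thus $f$ is continuous.

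The signs of $S$, the $h_j$, and the differences $h_i-h_j$ with $i\ne j$ determine which of $0,h_0,\dots,h_{16}$ equals $f$. The derivatives $\partial h_j/\partial z_1$ are distinct nonzero constants, so the $h_j$ and their differences are nonsingular.
\end{proof}

\section{The two curves}\label{sec:curves}

We now find two curves, one on each side of the gap in Lemma~\ref{lem:gap}, on which a polynomial can have different signs only if it is much smaller than $h$. Let $\sigma_+>1>\sigma_->0$ be the roots of $\sigma^2-65\sigma+1$. Consider the system
\begin{equation}\label{eq:system}
\begin{gathered}
X_2=1-s^8X_3^2,\qquad X_3=X_2-65s^8YU,\qquad Y^2=X_3,\\
U^2=X_3V,\qquad V+X_2X_3^2=65YU.
\end{gathered}
\end{equation}
At $s=0$ it has the solutions $(X_2,X_3,Y,U,V)=(1,1,1,\sigma_\pm,\sigma_\pm^2)$. The Jacobian matrix there is block triangular, with determinant of absolute value $2|2\sigma_\pm-65|\ne0$. So each solution extends analytically to small $s$. With $t=s^{23}$ we obtain two curves $\gamma_\pm(s)$ in $\R^7$:
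\[
(x_0,x_1,x_2,x_3,y,u,v)=t\,(1,\ s^2,\ s^4X_2,\ s^6X_3,\ s^3Y,\ s^{11}U,\ s^{16}V).
\]
Both curves satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
x_0x_2=x_1^2-x_3^2,\qquad x_0x_3=x_1x_2-65yu,\qquad y^2=x_0x_3,\\
u^2=x_3v,\qquad x_1x_3=x_2^2-x_0v.
\end{gathered}
\end{equation}
The first four relations are the first four equations of \eqref{eq:system}. The fifth equation of \eqref{eq:system} says that $T_0+T_2=65T_1$, and together with \eqref{eq:syzygy} this gives the fifth relation.

\begin{lemma}[Two-curve lemma]\label{lem:curves}
If $p$ is a lattice combination of polynomials on $\R^7$, then the limits
\[
\lim_{s\downarrow0}s^{-137/2}\,p(\gamma_+(s))\qquad\text{and}\qquad\lim_{s\downarrow0}s^{-137/2}\,p(\gamma_-(s))
\]
exist in $\{-\infty,0,+\infty\}$ and are equal.
\end{lemma}
\begin{proof}
Such limits commute with finite maxima and minima, so we may assume that $p$ is a polynomial. On the two curves each monomial has the same order in $s$, and its leading coefficients are positive. The seven variables have distinct orders between $23$ and $39$. Monomials of degree at least three have order at least $69$. The order of a quadratic monomial is $46$ plus the corresponding entry of this table:
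\[
\begin{array}{c|ccccccc}
 &x_0&x_1&y&x_2&x_3&u&v\\\hline
x_0&0&2&3&\mathbf{4}&\mathbf{6}&11&16\\
x_1&&4&5&6&\mathbf{8}&13&18\\
y&&&\mathbf{6}&7&9&14&19\\
x_2&&&&8&10&15&20\\
x_3&&&&&12&17&22\\
u&&&&&&\mathbf{22}&27\\
v&&&&&&&32
\end{array}
\]
The relations \eqref{eq:relations} express the five monomials with bold entries in terms of the others, whose entries are all distinct. Therefore, on both curves,
\[
p=\sum_\mu c_\mu\mu+O(s^{69})
\]
with the same real coefficients $c_\mu$, where $\mu$ runs over monomials of distinct orders at most $68$. If every $c_\mu$ vanishes, both limits are zero. Otherwise both are infinite, with the sign of the nonzero $c_\mu$ for which $\mu$ has least order.
\end{proof}

\begin{theorem}[Quadratic partitions]\label{thm:quadric}
The function $f$ in \eqref{eq:f} is a piecewise quadratic spline on a partition of $\R^9$ by quadrics, only one of which is singular, and it is not a lattice combination of polynomials. There is also a piecewise quadratic counterexample on a partition of $\R^{10}$ by quadrics that is homogeneous of degree two.
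\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:spline}, suppose that $f$ is a lattice combination. Then so is the function $p$ on $\R^7$ obtained by substituting
\[
z_1=x_0v+\tfrac1{17}u^2,\qquad z_2=\tfrac32x_3^2.
\]
By \eqref{eq:relations}, on either curve
\[
(q_1,\dots,q_6)=(x_0v,\ yu,\ x_3^2,\ y^2,\ u^2,\ x_1^2+x_3^2).
\]
For small $s>0$ every $w_j$ is thus at least $u^2$, and so $h=u^2/17$. Since $T_0/T_2\to\sigma_\pm^2$, the form $S$ is positive on $\gamma_+$ and negative on $\gamma_-$. It follows that
\[
p(\gamma_+(s))\sim\tfrac1{17}\sigma_+^2s^{68},\qquad p(\gamma_-(s))=0,
\]
which contradicts Lemma~\ref{lem:curves}.

For the last assertion, define $F$ on $\R\times\R^9$ by $F(e,\xi)=e^2f(\xi/e)$ for $e\ne0$ and $F(0,\xi)=0$. As $0\le f\le|x_0|$, we have $0\le F\le|ex_0|$, so $F$ is continuous. It is homogeneous of degree two, and it is piecewise quadratic on the partition by $e$ and the degree-two homogenizations of the previous quadrics. It is not a lattice combination because $F(1,\cdot)=f$.
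\end{proof}

\section{Other singular hypersurfaces}

Let $S$ be a polynomial on $\R^r$ that vanishes at a real point, and let $S_m$ be the lowest nonzero homogeneous part of its expansion there. We say that the tangent cone at this point is \emph{curved} if $S_m$ has a real zero $e$ such that $\nabla S_m(e)\ne0$ and the Hessian of $S_m$ at $e$ is not identically zero on the hyperplane $\nabla S_m(e)^\perp$. This forces $m\ge2$ and $r\ge3$.

\begin{theorem}[One singularity suffices]\label{thm:cone}
If $S(z_1,\dots,z_r)$ has a curved tangent cone at some point, then the conjecture fails for a piecewise quadratic spline on a partition of $\R^7\times\R^r$ by $S$ and nonsingular quadrics.
\end{theorem}
\begin{proof}
Move the point to the origin. Choose a basis of $\R^r$ such that $e_2,\dots,e_r$ span $\nabla S_m(e)^\perp$, the Hessian is nonzero on $e_2$, and $e_3=e$. After multiplying $S$ and $e_1$ by nonzero constants,
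\[
S=z_3^{m-2}(z_1z_3-z_2^2)+E,
\]
where $E$ has order at least $m$, and its monomials of degree $m$ differ from $z_3^{m-2}z_2^2$ and have degree at most $m-2$ in $z_3$. For $0<\delta<1$, consider the region
\begin{equation}\label{eq:region}
0<z_1<\delta z_3,\qquad 0<z_2<\delta z_3,\qquad z_3^2<\delta z_1,\qquad -z_1<z_i<z_1\quad(i\ge4).
\end{equation}
There $z_3<1$, and each monomial of $E$ is bounded in absolute value by $\delta z_3^{m-2}(z_1z_3+z_2^2)$. Fix $\delta$ so small that on \eqref{eq:region} we have $S>0$ if $z_1z_3>3z_2^2$, and $S<0$ if $3z_1z_3<z_2^2$.

Extend the list of Section~\ref{sec:function} to $w_1,\dots,w_N$ by adjoining, for each inequality in \eqref{eq:region} and in
\[
x_1x_3<z_3<2x_1x_3,\qquad x_0x_3<x_1x_2<2x_0x_3,
\]
the larger side minus the smaller. Keep $h_0$, put $h_j=w_j-3jh_0$ for $1\le j\le N$, let $h=\min_j h_j$, and define $f$ by \eqref{eq:f}. Each $\partial w_j/\partial z_1$ is a constant in $[-1,1]$, so the $h_j$ and their differences are again nonsingular quadrics. On $\{h>0\}$ we have \eqref{eq:z}, and hence
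\[
\frac{z_1z_3}{z_2^2}\cdot\frac{T_2}{T_0}
=\frac{z_1}{x_0v}\cdot\frac{z_3}{x_1x_3}\cdot\Bigl(\frac{x_3^2}{z_2}\Bigr)^2\cdot\frac{x_1x_2}{x_0x_3}\in\bigl(\tfrac14,8\bigr).
\]
By Lemma~\ref{lem:gap}, $S$ is nonzero there and has the sign of $T_0-T_2$. So $f$ is a spline of the required kind.

Now substitute $z_1=x_0v+u^2/(3N+1)$, $z_2=\frac32x_3^2$, $z_3=\frac32x_1x_3$, and $z_i=0$ for $i\ge4$. On $\gamma_\pm$ the orders of $z_1,z_2,z_3$ are $62,58,54$, so each new $w_j$ is positive and has order less than $68$. Thus for small $s>0$ we have $f=u^2/(3N+1)$ on $\gamma_+$ and $f=0$ on $\gamma_-$. Lemma~\ref{lem:curves} applies as before.
\end{proof}

\section{A criterion for lattice combinations}

Let $K$ be a real closed field containing $\R$. Semialgebraic sets and functions extend to $K^n$, and first-order statements about them remain valid \cite[Chapter~5]{BCR}. Polynomials will always have real coefficients. The \emph{separating ideal} $\langle a,b\rangle$ of two points $a,b\in K^n$ is the ideal generated by all polynomials $p$ with $p(a)\ge0\ge p(b)$. For a spline \eqref{eq:def}, let $f_a$ be the polynomial $g_i$ such that $a$ lies in the extension of $\Pi_i$.

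We use the following theorem of Madden \cite{Madden}; a proof is also given in \cite[Section~3]{Wagner}. It is usually phrased for pairs of points of the real spectrum, and any such pair is realized in a common $K^n$.

\begin{theorem}[Madden]\label{thm:madden}
A semialgebraic spline $f$ is a lattice combination of polynomials if $f_a-f_b\in\langle a,b\rangle$ for every $K$ and all $a,b\in K^n$.
\end{theorem}

The next properties are standard. We write $\st c\in[-\infty,\infty]$ for the standard part of $c\in K$.

\begin{lemma}\label{lem:ideal}
Let $I=\langle a,b\rangle$, let $q\notin I$, and let $p$ be any polynomial.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The values $q(a)$ and $q(b)$ are nonzero and have the same sign.
\item If $p\in I$, then $|p(a)|<|q(a)|$ and $|p(b)|<|q(b)|$.
\item We have $\st\bigl(p(a)/q(a)\bigr)=\st\bigl(p(b)/q(b)\bigr)$, and this is zero if $p\in I$.
\end{enumerate}
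\end{lemma}
\begin{proof}
If (a) failed, $q$ or $-q$ would be a generator of $I$. Assume from now on that $q$ is positive at both points. For (b), write $p=\sum r_ip_i$ with $p_i(a)\ge0\ge p_i(b)$, and let $p'=\sum(1+r_i^2)p_i\in I$. Then $p'(a)\ge|p(a)|$ and $p'(b)\le0$. The polynomial $q-p'\notin I$ is positive at $b$, hence at $a$. This gives the first inequality, and the second is symmetric. If the standard parts in (c) were different, then $p-cq$ would change sign for two real values of $c$, giving $q\in I$. The last claim is (b) applied to the real multiples of $p$.
\end{proof}

\section{Nonsingular partitions}

The idea is to translate $a$ and $b$ slightly, in a common direction, so that they land in the same piece of the partition.

\begin{theorem}[Nonsingular partitions]\label{thm:smooth}
Every spline on a partition of $\R^n$ by nonsingular polynomials is a lattice combination of polynomials.
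\end{theorem}
\begin{proof}
Let $f$ be a spline on the partition by nonsingular $p_1,\dots,p_k$. Let $a,b\in K^n$ and $I=\langle a,b\rangle$. We verify the condition in Theorem~\ref{thm:madden}, and may assume that $1\notin I$. After enlarging $K$, choose $\varepsilon>0$ smaller than every positive element of the subfield $\R(a,b)$.

Put $\rho(x)=2+|x|^2$. Call $c\in K$ \emph{moderate} if $|c|\le\rho(a)^N$ for some integer $N$, and \emph{negligible} if
\[
|c|\,\rho(a)^N<|q(a)|\qquad\text{for all integers $N$ and all }q\notin I.
\]
The moderate elements form a ring that contains the value at $a$ of every polynomial. The negligible elements form a proper ideal of this ring, and $\varepsilon$ is negligible. By Lemma~\ref{lem:ideal}(b), a polynomial $p$ lies in $I$ exactly when $p(a)$ is negligible.

Let $J=\{j:p_j\in I\}$. By nonsingularity, $1/(p_j^2+|\nabla p_j|^2)$ is a continuous semialgebraic function on $\R^n$, so it is bounded by a power of $\rho$ \cite[Proposition~2.6.2]{BCR}. For $j\in J$ the value $p_j(a)$ is negligible, and therefore
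\[
\bigl\{\xi\in\R^n:\ |\partial_\xi p_j(a)|<\rho(a)^{-N}\text{ for all }N\bigr\}
\]
is a proper linear subspace. Choose $\xi\in\R^n$ outside these subspaces and outside the corresponding ones for $b$. Then $1/\partial_\xi p_j(a)$ is moderate for $j\in J$, and in particular $\partial_\xi p_j\notin I$.

Now set
\[
\delta=\varepsilon+2\sum_{j\in J}\Bigl|\frac{p_j(a)}{\partial_\xi p_j(a)}\Bigr|,\qquad a'=a+\delta\xi.
\]
The element $\delta$ is positive and negligible. For $j\notin J$ the difference $p_j(a')-p_j(a)$ is negligible, so $p_j(a')$ has the sign of $p_j(a)$. For $j\in J$, Taylor's formula gives
\[
p_j(a')=p_j(a)+\delta\,\partial_\xi p_j(a)+\delta^2c
\]
with $c$ moderate. The first and third terms are each smaller than $\frac12\delta|\partial_\xi p_j(a)|$ in absolute value, so $p_j(a')$ has the sign of $\partial_\xi p_j(a)$.

Construct $b'$ from $b$ in the same way, with the same $\xi$. By Lemma~\ref{lem:ideal}(a), each $p_j$ has the same sign at $a'$ and at $b'$. Hence a single polynomial $g$ in \eqref{eq:def} agrees with $f$ at both $a'$ and $b'$.

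On any segment $f-g$ is continuous and is given by the polynomials $g_i-g$ on finitely many subintervals. So there is an $N$ such that
\[
|(f-g)(x)-(f-g)(x')|\le\rho(x)^N|x-x'|\qquad\text{whenever }|x-x'|\le1.
\]
This persists over $K$. Applied to $a$ and $a'$, it shows that $(f_a-g)(a)$ is negligible, so $f_a-g\in I$. Likewise $f_b-g\in I$, and thus $f_a-f_b\in I$.
\end{proof}

For a given $p$, the polynomial $p-c$ is nonsingular for all but finitely many real $c$, so the theorem covers generic partitions of every degree. It matters that the pieces are defined by signs. Indeed, \eqref{eq:f} is a polynomial on each \emph{connected component} of the complement of the nonsingular quadrics in Proposition~\ref{prop:spline}.

We can now say exactly which quadrics cause the conjecture to fail.

\begin{corollary}
For a quadric $S$ on $\R^r$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
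\item The conjecture fails on a partition of some $\R^k\times\R^r$ by $S$ and nonsingular polynomials.
\item After a translation, $S$ is an indefinite quadratic form of rank at least three.
\end{enumerate}
\end{corollary}
\begin{proof}
A form as in (b) has a curved tangent cone at the origin, so Theorem~\ref{thm:cone} gives (a). Any other quadric is nonsingular, or is a translate of a semidefinite form or of a product of two linear forms. In the last two cases its sign is determined by the signs of finitely many affine functions. So Theorem~\ref{thm:smooth} applies.
\end{proof}

\section{Splines with two pieces}

The conjecture for splines with two pieces is also known as the separation conjecture \cite{LSS}. We determine the degrees in which it holds. The first case in the proof below is an instance of the connectedness of sets defined by monomial inequalities, as used in \cite{LMSS}.

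\begin{proposition}\label{prop:cubic}
Let $a,b\in K^n$, and let $G\notin I=\langle a,b\rangle$ have degree at most three. Then $a$ and $b$ lie in the extension of the same connected component of $\{G\ne0\}$.
\end{proposition}
\begin{proof}
Assume that $G$ is positive at $a$ and $b$. Let $L$ be the space of affine functions on $\R^n$. Extend a basis $y_1,\dots,y_k$ of $L\cap I$ to a basis of $L$ by elements $x_0,\dots,x_m$, one of which is the constant $1$. Subtracting real multiples of one $x_i$ from another, changing signs, and reordering, we arrange that $x_i(a)>0$ and $\st(x_{i+1}(a)/x_i(a))=0$ for all $i$.

Write $G$ as a cubic form in this basis, and regard $a$ and $b$ as points of $K^{n+1}$. It suffices to join them semialgebraically inside $\{x_0,\dots,x_m,G>0\}$, since we may then divide by the coordinate that corresponds to $1$. Monomials involving some $y_j$ lie in $I$. By Lemma~\ref{lem:ideal}(c), $G$ stays positive as the $y$-coordinates of $a$ and $b$ are scaled to zero. We may therefore assume that $G$ is a form in $x$ alone.

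Let $\mu$ be a monomial of $G$ that is largest at $a$. Then $\mu\notin I$ by Lemma~\ref{lem:ideal}(b). For each monomial $\nu$ of $G$, let $r_\nu$ be the standard part of $\nu/\mu$, which is the same at $a$ and at $b$. With vectors multiplied coordinatewise,
\[
\varphi(w)=\st\frac{G(aw)}{\mu(a)}=\st\frac{G(bw)}{\mu(b)},\qquad w\in\R^{m+1},
\]
is a nonzero real cubic form, and $\varphi(\mathbf1)\ge0$ for $\mathbf1=(1,\dots,1)$.

Suppose that $w$ has positive coordinates and $\varphi(w)>0$. For real $\delta>0$, the subset of the positive orthant defined by $|\nu/\mu-r_\nu|<\delta$ for all $\nu$ is convex in logarithmic coordinates, and its extension contains $a$ and $b$. On it $G(xw)>0$ if $\delta$ is small. So $aw$ and $bw$ can be joined. This settles the case $\varphi(\mathbf1)>0$. When $\varphi(\mathbf1)=0$, it remains to join $a$ to $aw$ and $b$ to $bw$ for one such $w$.

We claim that either $\nabla\varphi(\mathbf1)\ne0$ or the Hessian of $\varphi$ at $\mathbf1$ has a positive direction. Consider the quotient of the group $K_{>0}$ by the elements with finite nonzero standard part. It is torsion-free, the $x_i(a)$ have distinct images in it, and the monomials of $\varphi$, evaluated at $a$, all have the same image. Hence $\varphi$ is weighted homogeneous for some distinct integer weights $\omega_i$. The points $c_t=(t^{\omega_0},\dots,t^{\omega_m})$ with $t>0$ span $\R^{m+1}$. Let $B$ be the symmetric trilinear form of $\varphi$. If the claim fails, then $B(c_t,c_t,\cdot)=0$ for all $t$ by weighted homogeneity, and $B(\mathbf1,\cdot,\cdot)$ is semidefinite. Each $c_t$ is isotropic for this semidefinite form, so lies in its kernel. Thus $B(\mathbf1,\cdot,\cdot)=0$. Weighted homogeneity then gives $B(c_t,\cdot,\cdot)=0$ for all $t$, so $\varphi=0$, a contradiction.

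For $\xi\in\R^{m+1}$ write
\[
G\bigl(x(\mathbf1+\tau\xi)\bigr)=G+H_1\tau+H_2\tau^2+H_3\tau^3.
\]
At both $a$ and $b$, the standard part of $H_j/\mu$ is the coefficient of $\tau^j$ in $\varphi(\mathbf1+\tau\xi)$. If $\nabla\varphi(\mathbf1)\ne0$, choose $\xi$ with $\st(H_1/\mu)>0$. Otherwise choose $\xi$ with $\st(H_2/\mu)>0$. In the latter case Lemma~\ref{lem:ideal}(c) allows us, after replacing $\xi$ by $-\xi$ if necessary, to assume that $\st(H_1/G)\ge0$ at both points. In either case, for a small real $\tau_0>0$, the displayed expression is positive at $a$ and $b$ for all $\tau\in K$ with $0\le\tau\le\tau_0$, and $w=\mathbf1+\tau_0\xi$ has the required properties.
\end{proof}

For degree four, let $\mathbb W$ be the space of pairs $(X,Y)\in\R^{5\times5}\times\R^{4\times5}$, and put
\[
P=X^\tp X-Y^\tp Y,\qquad G=(\tr P)^2-4\tr(P^2).
\]
The equations $P=0$ define the null cone of five vectors in a nine-dimensional quadratic space, which is known to be nonreduced \cite{KS}. The next lemma takes the place of the quadratic orbit lemma of \cite{LLR}.

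\begin{lemma}\label{lem:slice}
There are a $17$-dimensional subspace $\mathbb V\subset\mathbb W$ and a nonempty set $M\subset\mathbb V$ with irreducible Zariski closure such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every polynomial on $\mathbb V$ of degree at most four that vanishes on $M$ lies in the ideal generated by the entries of $P$;
\item arbitrarily near each point of $M$ there are points $z_\pm\in\mathbb V$ at which $\pm\det X>0$ and $P$ is a positive scalar matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=4,5$, let $\mathcal N_k$ be the variety of complex $9\times k$ matrices $Z$ with $Z^\tp\diag(I_5,-I_4)Z=0$. It is the union of the spaces $U^k$, where $U$ runs over the $10$-dimensional irreducible variety of isotropic $4$-planes. So $\mathcal N_k$ is irreducible of dimension $10+4k$. Stacking $X$ over $Y$ identifies $\mathcal N_5$ with the complex zero set of $P$.

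The ten equations of $\mathcal N_4$ form a complete intersection and have independent differentials at matrices of rank four. Hence they generate its ideal. If a polynomial of degree at most four vanishes on $\mathcal N_5$, so does each of its components that is homogeneous in every column. Such a component omits a column, and so lies in the ideal of the entries of $P$.

Kempf's theorem \cite{Kempf} states that if a subspace of a representation of a connected complex reductive group is stable under a parabolic subgroup whose unipotent radical acts trivially on it, then the union of its translates is a normal Cohen--Macaulay variety. Applied to $\SO_9$ and $U^5$, it shows that $\mathcal N_5$, with its reduced structure, is Cohen--Macaulay.

Let $P_0$ be the traceless part of $P$, and let $\Phi=(P_0,\det X):\mathbb W\to\R^{15}$. Its components vanish on $\mathcal N_5$. Take a real point $z_0\in\mathcal N_5$ at which $Y$ has rank four. There $X$ and $Y$ have a common kernel $\R v$. The image of $dP$ consists of the symmetric matrices $Q$ with $v^\tp Qv=0$, so $dP_0$ is onto. If $u$ spans $\ker X^\tp$, then the direction $(uv^\tp,0)$ is killed by $dP$ but not by $d\det X$. Thus $\Phi$ is a submersion at $z_0$. Moreover, at points near $z_0$ with $P=\lambda I_5$,
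\begin{equation}\label{eq:fold}
(\det X)^2=\det(Y^\tp Y+\lambda I_5)=\lambda\det(YY^\tp+\lambda I_4),
\end{equation}
and the last determinant is positive.

Choose a $17$-dimensional subspace through $z_0$ on which $\Phi$ remains a submersion at $z_0$. Every nearby subspace $\mathbb V$ meets $\Phi^{-1}(0)$ near $z_0$ in a real surface $M$ along which $\Phi|_{\mathbb V}$ is a submersion. By \eqref{eq:fold}, we have $M\subset\mathcal N_5$, and (b) holds. By Bertini's theorem we may choose $\mathbb V$ so that $\mathcal N_5\cap\mathbb V_\C$ is irreducible of dimension two. It is then the Zariski closure of $M$. As a scheme, this intersection is Cohen--Macaulay and is smooth along $M$, so it is reduced. Therefore a polynomial on $\mathbb V$ that vanishes on $M$ is the restriction of one of the same degree that vanishes on $\mathcal N_5$. This proves (a).
\end{proof}

\begin{theorem}[Two pieces]\label{thm:two}
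In any dimension, a semialgebraic spline with two pieces $g_1,g_2$ such that $\deg(g_1-g_2)\le3$ is a lattice combination of polynomials. There is a semialgebraic spline on $\R^{17}$ whose two pieces are zero and a quartic form and which is not a lattice combination.
\end{theorem}
\begin{proof}
A spline with two pieces equals a single $g_i$ on each connected component of $\{g_1\ne g_2\}$. So Proposition~\ref{prop:cubic} gives $f_a=f_b$ whenever $g_1-g_2\notin\langle a,b\rangle$, and Theorem~\ref{thm:madden} yields the first assertion.

For the second, the Cauchy--Schwarz inequality for the eigenvalues of $P$ shows that $P$ is definite wherever $G>0$. As $Y$ has a nonzero kernel, $P$ is then positive definite, and so $\det X\ne0$. Hence the function $f$ on $\mathbb V$ that equals $G$ on $\{G>0,\ \det X>0\}$ and zero elsewhere is continuous.

Suppose that $f$ has the form \eqref{eq:PB}. We follow the radial argument of \cite{LLR}. Since $f$ is positively homogeneous of degree four,
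\[
f(z)=\max_i\min_j\lim_{t\downarrow0}t^{-4}f_{ij}(tz),
\]
with limits taken in $[-\infty,\infty]$. So the sign of $f$ is determined by the signs of finitely many polynomials $p$ of degree at most four, namely the homogeneous components of the $f_{ij}$ in those degrees.

On the subset of $\mathbb V$ where $P=\lambda I_5$ for some $\lambda$, repeated use of Lemma~\ref{lem:slice}(a) writes each such $p$ as $\lambda^kp'$, where the polynomial $p'$ is either zero or not identically zero on $M$. Choose a point of $M$ at which none of the nonzero $p'$ vanishes. Take $z_\pm$ sufficiently near it as in Lemma~\ref{lem:slice}(b). Then every $p$ has the same sign at $z_+$ and $z_-$. But $G=5\lambda^2$ when $P=\lambda I_5$, so $f(z_+)>0=f(z_-)$, a contradiction.
\end{proof}

\end{document}
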